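\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\p}{\partial}
\newcommand{\pp}[1]{(\!(#1)\!)}
\newcommand{\cl}[1]{\langle#1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
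\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\VERT}{Vert}

\begin{document}

\title[The semi-classical expansion in any characteristic]
{The semi-classical expansion for modular operads in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

The free modular operad $\MM\V$ on a stable $\SS$-module $\V$ is a sum over
graphs, and its part of genus $g$ corresponds to the $g$-loop term of a
perturbation series. Getzler and Kapranov \cite{GK} expressed its
characteristic as a Gaussian integral, and Getzler's semi-classical
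approximation \cite{semi} evaluates this integral in genus $1$. Diaconu
\cite{Diaconu} carried the expansion to all orders, and Kannan and Song
\cite{KS} wrote each order as a finite sum over graphs. These expansions are
identities between symmetric functions, and they require the underlying
category to be linear over a field of characteristic zero. We remove this
hypothesis, in every genus.

Throughout, $\Cat$ is an essentially small symmetric monoidal category with
finite colimits, whose tensor product distributes over finite coproducts. It
need not be additive. For each finite group $\pi$, we attach to $\V$ and
$\MM\V$ power series $\ba_g^\pi$ and $\bb_g^\pi$, in variables indexed by the
subgroups of $\pi$. Theorem \ref{main} and Proposition \ref{complete} may be
summarized as follows.

\begin{theorem*}
For every $g$ and $\pi$, the series $\bb_g^\pi$ is given by an explicit finite
formula in the series $\ba_h$, $h\le g$, their derivatives, and the plethystic
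inverse of $h_1-\ba_0'$. The series $\bb_g^\pi$ determine the class of
$\MM\V\pp{g,n}$ in the rational Grothendieck group of $\SS_n$-objects of
$\Cat$, for all $n$. They determine $\MM\V\pp{g,n}$ up to isomorphism if
$\Cat$ is the category of finite sets, of finite-dimensional vector spaces over
any field, or of finitely generated modules over a complete discrete valuation
ring.
\end{theorem*}

The known formulas are recovered by taking $\pi$ cyclic. In characteristic
$p$, we show that they remain true for Brauer characters exactly when
$p>g+1$, and we find the substitute for Getzler's formula when $p=2$. We also
show that a formula valid in all genera cannot be based on a coarser invariant
than ours. The last section calculates the virtual Euler characteristic of the
moduli stack of stable curves with an action of any finite group.

Several ingredients come from earlier work. Graphs are decomposed as in
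\cite{semi} and \cite{KS}, the symmetries of a necklace are sorted into
rotations and reflections as by Petersen \cite{Petersen}, and our Laplacian is
modelled on that of \cite{GK}. The replacement of group elements by
homomorphisms from a fixed group goes back to generalized character theory
\cite{HKR,Tamanoi}. The facts about norms and Burnside idempotents in Section 2
are familiar from the theory of Mackey functors
\cite{Bouc,Gluck,Tambara,Yoshida}; we prove them in the form that we need.

\section{Stable graphs and the semi-classical approximation}

We use the language of \cite{GK}. A stable graph is a connected graph in which
each vertex $v$ has a genus $g(v)$ and a set of flags $F(v)$, with
$2g(v)-2+|F(v)|>0$. The flags which are not paired into edges are its legs. Let
$\Gamma_{g,S}$ be the set of isomorphism classes of stable graphs of genus $g$
with legs labelled by the finite set $S$. For $G\in\Gamma_{g,S}$, let
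$\Aut(G)$ be the group of automorphisms fixing every leg.

A stable $\SS$-module consists of objects $\V\pp{g,S}$ of $\Cat$, functorial in
bijections of $S$, and initial when $2g-2+|S|\le0$. We write $n$ for the set
$\{1,\dots,n\}$. The free modular operad is the coproduct of coinvariants
\begin{equation}\label{MM}
\MM\V\pp{g,S}=\coprod_{G\in\Gamma_{g,S}}\V(G)_{\Aut(G)},\qquad
\V(G)=\bigotimes_{v\in\VERT(G)}\V\pp{g(v),F(v)} .
\end{equation}

In characteristic zero, one forms the symmetric functions
$\ba_g=\sum_n\ch_n\V\pp{g,n}$ and $\bb_g=\sum_n\ch_n\MM\V\pp{g,n}$. Write
$f'=\p f/\p p_1$ and $\dot f=\p f/\p p_2$, and let $\psi_n$ be the Adams
operations and $\phi$ Euler's function. The main theorem of \cite{semi}, with a
correction due to Consani and Faber \cite{CF} (see also \cite{Petersen}),
reads
\begin{equation}\label{getzler}
\bb_1=\biggl(\ba_1-\frac12\sum_{n\ge1}\frac{\phi(n)}{n}
\log\bigl(1-\psi_n(\ba_0'')\bigr)
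+\frac{\dot\ba_0(\dot\ba_0+1)+\frac14\psi_2(\ba_0'')}{1-\psi_2(\ba_0'')}
\biggr)\circ(h_1+\bb_0') .
\end{equation}

The shape of this formula reflects a decomposition of graphs. A \emph{rooted
tree} is either a stable graph of genus $0$ with a distinguished leg, or the
trivial tree, whose grafting onto a leg changes nothing. A stable graph of
genus $g\ge1$ is \emph{reduced} if each vertex of genus $0$ has at least two
flags which are not legs. By repeatedly removing the vertices which violate
this condition, we write any stable graph of genus $g\ge1$, in a unique way, as
a reduced graph with a rooted tree grafted onto each leg.

A reduced graph of genus $1$ is either a single vertex of genus $1$, or a
\emph{necklace}: a circuit of vertices of genus $0$, each with at least one
leg. Given a reduced graph of genus $g\ge2$, delete its legs and then suppress
the bivalent vertices of genus $0$. The result is a graph
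$\Gamma\in\Gamma_{g,0}$, called the \emph{core}. To recover the reduced graph,
we give each vertex of $\Gamma$ a set of legs, and insert in each edge a chain,
possibly empty, of vertices of genus $0$ with at least one leg each.

\begin{lemma}\label{aut}
Let $G\in\Gamma_{g,S}$.
\begin{enumerate}
\item If $g\le1$, then $\Aut(G)$ is trivial unless $G$ has a circuit with one
or two vertices. In that case it has order $2$, and acts faithfully on the
circuit. If $g\ge2$, then $\Aut(G)$ acts faithfully on the core.
\item Every prime dividing $|\Aut(G)|$ is at most $g+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A flag of a stable graph of genus $0$ is determined by the set of legs lying
beyond it, so such a graph has no automorphisms. If $g\ge1$, each grafted tree
contains a leg of $G$, and is therefore fixed pointwise by $\Aut(G)$. In
particular, each vertex of a necklace is fixed. An automorphism which is
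trivial on the core is trivial on the chains. This proves (1).

For (2), we may assume that $g\ge2$. Suppose that the core has an automorphism
$\alpha$ of prime order $p>g+1$. Attach $g(v)$ loops to each vertex $v$, and let
$\alpha$ move the loops along with the vertices. In the new graph, every vertex
has valence at least $3$, and the first rational homology group has dimension
$g<p-1$, so that $\alpha$ acts trivially on it. Since $p$ is odd, $\alpha$
reverses no edge. The Hopf trace formula now shows that $\alpha$ moves equally
many vertices and edges. But every edge at a moved vertex is moved, so there
are at least $\frac32$ times as many moved edges as moved vertices. Hence
nothing moves, a contradiction.
\end{proof}

\section{Norms and the characteristic of an $\SS$-module}

All groups from now on are finite, unless otherwise stated. Let $R(\pi)$ be the
Grothendieck group, with respect to coproducts, of the objects of $\Cat$ with
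an action of $\pi$, tensored with $\Q$. It is a commutative ring, and by
distributivity the objects induced from proper subgroups span an ideal.

\begin{definition}
The ring $\Phi(\pi)$ is the quotient of $R(\pi)$ by this ideal. The class of
$X$ in $\Phi(\pi)$ is denoted by $\cl X$.
\end{definition}

This class takes the place of a trace. For finite sets, $\Phi(\pi)=\Q$ and
$\cl X$ is the number of fixed points. In general, if $\pi$ permutes the
summands of a coproduct through an action on the finite index set $I$, then
\begin{equation}\label{fixed}
\Bigl\langle\coprod_{i\in I}X_i\Bigr\rangle=\sum_{i\in I^\pi}\cl{X_i},
\end{equation}
since the other orbits contribute induced objects. Pullback along a surjection
$\rho\to\pi$ preserves objects induced from proper subgroups, and so defines a
homomorphism $\Inf:\Phi(\pi)\to\Phi(\rho)$.

For $H\le\pi$, let $\Nm_H^\pi X=\bigotimes_{\pi/H}X$ be the tensor induction,
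or norm, of an $H$-object $X$. Norms are transitive, and they take the place of
the Adams operations.

\begin{lemma}
The norm induces a homomorphism of $\Q$-algebras $\Phi(H)\to\Phi(\pi)$.
\end{lemma}

\begin{proof}
It preserves tensor products and the unit. Let $X=\coprod_{i\in I}X_i$, where
$I$ is an $H$-set. By distributivity, $\Nm_H^\pi X$ is a coproduct indexed by
the sections of $\pi\times_HI\to\pi/H$. The invariant sections correspond to
the elements of $I^H$, so \eqref{fixed} gives
$\cl{\Nm_H^\pi X}=\sum_{i\in I^H}\cl{\Nm_H^\pi X_i}$. Taking the trivial action
on $I$, we see that $X\mapsto\cl{\Nm_H^\pi X}$ is additive. Taking $I=H/K$, we
see that it vanishes on objects induced from a proper subgroup $K$.
\end{proof}

Let $\mu$ be the M\"obius function of the lattice of subgroups. If
$f:\rho\to\pi$ is a surjection with kernel $N$, and $X$ is a $\rho$-object, put
\begin{equation}\label{delta}
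\delta_f\cl X=\sum_{K\le\rho,\ f(K)=\pi}\mu(K,\rho)\,|K\cap N|\,
\cl{X_{K\cap N}} .
\end{equation}
Here $\pi\cong K/(K\cap N)$ acts on the coinvariants $X_{K\cap N}$. Define an
operator on $R(\pi)$ by
$$
\varepsilon_\pi=\sum_{K\le\pi}\frac{\mu(K,\pi)}{[\pi:K]}\Ind_K^\pi\Res_K^\pi .
$$

\begin{lemma}\label{idem}
\begin{enumerate}
\item The operator $\varepsilon_\pi$ factors through $\Phi(\pi)$, and for all
$X\in R(\pi)$,
$$
X=\sum_{K\le\pi}\frac1{[\pi:K]}\Ind_K^\pi\varepsilon_K\cl{\Res^\pi_KX} .
$$
\item Formula \eqref{delta} defines a linear map
$\delta_f:\Phi(\rho)\to\Phi(\pi)$.
\item If $f:E\to\pi$ is a surjection with kernel $A$, and $X$ is an $E$-object,
then
$$
\cl{X_A}=\frac1{|A|}\sum_{K\le E,\ f(K)=\pi}\delta_{f|K}\cl{\Res^E_KX} .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The rational Burnside ring of $\pi$ acts on $R(\pi)$ by $T\cdot X=\coprod_TX$,
and $\varepsilon_\pi$ is the action of
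$\sum_K\mu(K,\pi)[\pi:K]^{-1}[\pi/K]$. The number of fixed points of a subgroup
$L$ on this virtual $\pi$-set is $\sum_{K\ge L}\mu(K,\pi)$, which vanishes for
$L\ne\pi$. Its restriction to every proper subgroup is therefore zero. Since
$T\cdot\Ind_K^\pi Y=\Ind_K^\pi(\Res^\pi_KT\cdot Y)$, the operator
$\varepsilon_\pi$ factors through $\Phi(\pi)$. The sum in (1) equals
$$
\sum_{L\le\pi}\frac1{[\pi:L]}\Bigl(\sum_{L\le K\le\pi}\mu(L,K)\Bigr)
\Ind_L^\pi\Res_L^\pi X=X .
$$

Let $f_!$ be the left adjoint of pullback along $f$; it preserves coproducts.
The object $f_!\Ind_K^\rho\Res_K^\rho X$ is induced from $f(K)$. If $f(K)=\pi$,
it is $X_{K\cap N}$, and $[\rho:K]=|N|/|K\cap N|$. Thus the right-hand side of
\eqref{delta} equals $|N|\cl{f_!\varepsilon_\rho X}$, which proves (2). We
obtain (3) by applying $f_!$ to formula (1) for the group $E$.
\end{proof}

If $w$ is a function on the isomorphism classes of a groupoid with finite
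automorphism groups, we write $\int_xw(x)$ for the sum of $w(x)/|\Aut(x)|$ over
these classes.

Let $\Lambda(\pi)$ be the ring of power series over $\Phi(\pi)$ in variables
$p_H$ of degree $[\pi:H]$, one for each conjugacy class $(H)$ of subgroups of
$\pi$. For a finite $\pi$-set $S=\coprod_i\pi/H_i$, put $p_S=\prod_ip_{H_i}$.

\begin{definition}
The characteristics of $\V$ and $\MM\V$ in genus $g$ are the integrals over the
groupoid of finite $\pi$-sets
$$
\ba_g^\pi=\int_S\cl{\V\pp{g,S}}\,p_S ,\qquad
\bb_g^\pi=\int_S\cl{\MM\V\pp{g,S}}\,p_S .
$$
\end{definition}

\begin{proposition}\label{complete}
The series $\bb_g^\pi$, $\pi\le\SS_n$, determine the class of $\MM\V\pp{g,n}$ in
$R(\SS_n)$. If the Krull--Schmidt theorem holds for $\SS_n$-objects of $\Cat$,
they determine its isomorphism class.
\end{proposition}

\begin{proof}
For $S=\{1,\dots,n\}$, the coefficient of $p_S/|\Aut(S)|$ in $\bb_g^\pi$ is the
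class $\cl{\Res^{\SS_n}_\pi\MM\V\pp{g,n}}$. Now apply Lemma \ref{idem}(1). If
the Krull--Schmidt theorem holds, the indecomposable objects form a basis of
$R(\SS_n)$.
\end{proof}

The Krull--Schmidt theorem holds in the three cases named in the introduction.

We next extend the usual operations on symmetric functions. By a \emph{series}
$\ff$, we mean a family of elements $\ff^\pi\in\Lambda(\pi)$ compatible with
isomorphisms of groups. Examples are $\ba_g$, $\bb_g$, and
$$
h_1^\pi=p_\pi,\qquad e_2^\pi=\frac12\Bigl(p_\pi^2-\sum_{[\pi:H]=2}p_H\Bigr) .
$$
For $H\le\pi$, let $\psi_H:\Lambda(H)\to\Lambda(\pi)$ be the continuous
homomorphism which acts on coefficients by $\Nm_H^\pi$ and sends $p_K$ to
$p_K$. These maps are transitive. We abbreviate $\psi_H(\ff^H)$ to
$\psi_H(\ff)$; it depends only on the conjugacy class of $H$, since inner
automorphisms act trivially on $\Lambda(\pi)$. If $\yy$ is a series without
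constant term, the \emph{plethysm} $\ff\circ\yy$ is obtained from $\ff^\pi$ by
substituting $\psi_H(\yy)$ for $p_H$.

Let $W_H=\Aut(\pi/H)$ be the quotient of the normalizer of $H$ by $H$. Put
$\p_H=|W_H|\,\p/\p p_H$ and $\ff'=\p_\pi\ff^\pi$, and for
$T=\coprod_i\pi/H_i$, put $\p_T=\prod_i\p_{H_i}$. A $\pi$-set with $m_H$ orbits
of type $\pi/H$ has $\prod_{(H)}m_H!\,|W_H|^{m_H}$ automorphisms. It follows
that
\begin{equation}\label{derivative}
\p_T\ba_g^\pi=\int_S\cl{\V\pp{g,T\sqcup S}}\,p_S .
\end{equation}
Since $H$ has $[\pi:H]/|W_H|$ conjugates, it also follows that for $\ff$
without constant term,
\begin{equation}\label{Exp}
\Exp(\ff)^\pi:=\int_Sp_S\circ\ff
=\exp\sum_{H\le\pi}\frac{\psi_H(\ff)}{[\pi:H]} .
\end{equation}
By M\"obius inversion and transitivity, the inverse of $\Exp$ is
$$
\Log(\ff)^\pi=\sum_{H\le\pi}\frac{\mu(H,\pi)}{[\pi:H]}\,\psi_H(\log\ff) .
$$

Finally, let $f:\rho\to\pi$ be a surjection. We regard $\pi$-sets as
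$\rho$-sets, and extend $\Inf$ and $\delta_f$ to power series by
$\Inf(xp_S)=\Inf(x)p_S$ and $\delta_f(xp_S)=\delta_f(x)p_S$. If $\ker f$ acts
non-trivially on the $\rho$-set $S$, we set $\delta_f(xp_S)=0$.

\section{The semi-classical expansion for modular operads}

Since $\ba_0'$ has no terms of degree less than $2$, induction on the degree
shows that there is a unique series $\yy$ without constant term such that
\begin{equation}\label{y}
\yy=h_1+\ba_0'\circ\yy .
\end{equation}
For subgroups $H$ and $K$ of $\pi$, define elements of $\Lambda(\pi)$ by
$$
u_H=\frac1{1-\psi_H(\ba_0'')},\qquad
c_{K,H}=1+\psi_K(\p_H\ba_0^K)\quad\text{if $H\le K$ and $[K:H]=2$.}
$$
In genus $1$, put
\begin{equation}\label{r1}
\rr_1^\pi=\ba_1^\pi+\frac12\sum_H\frac{\phi([\pi:H])}{[\pi:H]}\log u_H
+\frac12\sum_{(H,K,L)}\frac{u_H\,c_{K,H}\,c_{L,H}-1}{[\pi:H]} .
\end{equation}
The first sum is over the normal subgroups with cyclic quotient. The second is
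over the ordered triples of subgroups such that $K$ and $L$ generate $\pi$, and
each contains $H$ with index $2$.

In higher genus, we introduce a second set of variables $q_H$ and a parameter
$t$, with $\psi_H(q_K)=q_K$ and $\psi_H(t)=t^{[\pi:H]}$. Put
\begin{align*}
\vv^\pi&=\sum_{h\ge0}\ \int_{T:\ 2h-2+|T|>0}
t^{2h-2+|T|}\,q_T\,\p_T\ba_h^\pi ,\\
\Delta^\pi&=\sum_{(H)}u_H\biggl(\frac{|W_H|}2\frac{\p^2}{\p q_H^2}
+\sum_{K:\ [K:H]=2}c_{K,H}\frac{\p}{\p q_H}\biggr) .
\end{align*}
For $g\ge2$, let $\rr_g$ be the coefficient of $t^{2g-2}$ in
\begin{equation}\label{rg}
\Log\Bigl(\exp(\Delta)\Exp(\vv)\big|_{q=0}\Bigr) .
\end{equation}
The coefficient of each power of $t$ in $\vv^\pi$ is a polynomial in the $q_H$.
Hence $\rr_g^\pi$ is a polynomial in finitely many of the quantities $u_H$,
$c_{K,H}$ and $\psi_K(\p_T\ba_h^K)$, with rational coefficients depending only
on $g$ and $\pi$. We will see in \eqref{core} that only $h\le g$ occurs.
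Finally, put
$$
\zz_0=\ba_0\circ\yy-e_2\circ(\yy-h_1),\qquad
\zz_g=\rr_g\circ\yy\quad(g\ge1) .
$$

\begin{theorem}\label{main}
Let $\V$ be a stable $\SS$-module in $\Cat$, and let $\pi$ be a finite group.
\begin{enumerate}
\item We have $\bb_0=\zz_0$ and $\yy=h_1+\bb_0'$.
\item If $\delta$ is the map $\delta_f$ for the projection
$f:\pi\times\Z_2\to\pi$, then
$$
\bb_1^\pi=\zz_1^\pi+\frac1{|\Hom(\pi,\Z_2)|}\,
\delta\bigl(\zz_1^{\pi\times\Z_2}-\Inf\zz_1^\pi\bigr) .
$$
\item For all $g$,
$$
\bb_g^\pi=\sum_{f:\rho\to\pi}\frac1{|\Aut(f)|}\,
\delta_f\Bigl(\sum_{M}\nu(M)\Inf\zz_g^{\rho/M}\Bigr) .
$$
Here $f$ runs over the isomorphism classes of surjections onto $\pi$, and
$\Aut(f)$ is the group of automorphisms of $\rho$ over $\pi$. The inner sum is
over the normal subgroups $M$ of $\rho$ contained in $\ker f$, and $\nu(M)$ is
the M\"obius function of the interval $[1,M]$ in the lattice of normal subgroups
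of $\rho$. The outer sum is finite: if $g\ge2$, the term of $f$ vanishes unless
$\rho$ embeds over $\pi$ in $\pi\times\Aut(\Gamma)$ for some
$\Gamma\in\Gamma_{g,0}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the trivial group, \eqref{r1} is the classical expression
$a_1-\frac12\log(1-a_0'')$. For a cyclic group of even order, there is a single
triple $(H,K,L)$, and it gives the last term of \eqref{getzler}. The other
triples come from dihedral quotients of $\pi$, which characters do not see.

The maps $\delta_f$ measure the failure of coinvariants to be calculated by
averaging. In genus $1$,
$$
\delta\cl X=2\cl{X_{\Z_2}}-\sum_{\eta\in\Hom(\pi,\Z_2)}\cl{X^\eta},
$$
where $X^\eta$ is the restriction of $X$ to the graph of $\eta$.
\end{remark}

We first interpret $\zz_g$ as a sum over graphs. A \emph{$\pi$-graph} is a graph
with an action of $\pi$, which need not be faithful and may permute the legs.
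Isomorphisms of $\pi$-graphs are equivariant, and the legs carry no labels. Let
$L(G)$ be the $\pi$-set of legs, let $L(v)$ be the set of legs at $v$, and let
$\pi_v$ be the stabilizer of $v$. The \emph{weight} of a $\pi$-graph is
\begin{equation}\label{weight}
w(G)=\cl{\V(G)}\,p_{L(G)}=\prod_{v\in\VERT(G)/\pi}
\psi_{\pi_v}\bigl(\cl{\V\pp{g(v),F(v)}}\,p_{L(v)}\bigr) .
\end{equation}
The second equality holds because the tensor product over an orbit of vertices
is a norm.

\begin{proposition}\label{graphs}
For all $g\ge0$, we have $\zz_g^\pi=\int_Gw(G)$, where $G$ runs over the stable
$\pi$-graphs of genus $g$. Moreover, $\yy=h_1+\zz_0'$.
\end{proposition}

\begin{proof}
We use two rules. First, to integrate over objects with an additional
structure, we may integrate over the structures on a fixed object, and then
over the objects. This is the orbit--stabilizer formula.

Second, suppose that a piece of graph is to be attached at each element of a
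$\pi$-set $T$, compatibly with the action. Such a family is equivalent to the
choice of a piece with an action of $\pi_s$, for one element $s$ of each orbit.
By \eqref{weight} and transitivity, its weight is the product of the weights of
these pieces, each transformed by $\psi_{\pi_s}$. (Flags used for attaching are
not counted as legs.) Hence the integral over all families is
$\prod_{s\in T/\pi}\psi_{\pi_s}(f_s)$, where $f_s\in\Lambda(\pi_s)$ is the
integral over the pieces which may be attached at $s$.

\emph{Trees.} Let $Z_g$ be the integral in the statement. The integral over
rooted trees with $\pi$-fixed root is $Y=h_1+Z_0'$. A non-trivial rooted tree
consists of the vertex at the root, with a rooted tree grafted onto each of its
other flags. Thus $Y-h_1=\ba_0'\circ Y$, and $Y=\yy$ by \eqref{y}.

The fixed locus of a finite group acting on a tree is contractible. Hence the
number of fixed vertices, minus the number of edges whose flags are fixed, plus
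the number of invariant edges whose flags are exchanged, equals $1$. The
integrals over trees with a marking of these three kinds are respectively
$$
\ba_0\circ\yy,\qquad \frac12(\yy-h_1)^2,\qquad
\frac12\sum_{[\pi:H]=2}\psi_H(\yy-h_1) .
$$
This shows that $Z_0=\zz_0$.

For $g\ge1$, grafting rooted trees onto the legs replaces $p_S$ by
$p_S\circ\yy$. It remains to show that the integral over reduced graphs of
genus $g$ is $\rr_g$.

\emph{Necklaces.} The graphs with a single vertex of genus $1$ contribute
$\ba_1$. For necklaces, fix the circuit with its action of $\pi$, and let $H$ be
the kernel of this action. An automorphism of a circuit which fixes a flag is
trivial, so $H$ is the stabilizer of every flag. Integrate over the legs using
\eqref{derivative}. An orbit of vertices with stabilizer $H$ contributes the
factor $\psi_H(\ba_0'')$, and an orbit whose stabilizer $K$ exchanges the two
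flags contributes $c_{K,H}-1$.

The circuit with $m\ge1$ vertices has $2m$ automorphisms, of which $m$ are
rotations. There are actions by rotations with kernel $H$ only if $\pi/H$ is
cyclic of order $d$ dividing $m$, and then there are $\phi(d)$ of them. Writing
$m=dk$, we find their total contribution to be
$$
\sum_{k\ge1}\frac{\phi(d)}{2dk}\,\psi_H(\ba_0'')^k=\frac{\phi(d)}{2d}\log u_H .
$$

If some element of $\pi$ reverses the orientation, then $\pi/H$ acts as a
dihedral group, possibly of order $2$. The points of the circuit whose
stabilizer is larger than $H$ are vertices or midpoints of edges. They cut the
circuit into $[\pi:H]$ arcs, which $\pi/H$ permutes simply transitively. Choose
an arc and an orientation of it; this can be done in $2[\pi:H]$ ways, and no
automorphisms remain. The stabilizers $K$ and $L$ of the initial and final
points contain $H$ with index $2$, and generate $\pi$.

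Conversely, the circuit and its action are recovered from such a triple
$(H,K,L)$ and the arc, by gluing copies of the arc indexed by $\pi/H$. Each end
of the arc is a vertex or a midpoint, and there are $k\ge0$ vertices in its
interior. Every combination occurs, except for two midpoints with $k=0$. The
sum over arcs is therefore $u_Hc_{K,H}c_{L,H}-1$, and we obtain \eqref{r1}.

\emph{Cores.} Let $g\ge2$, and fix the core $\Gamma$ with its action. We
integrate over the chains. An orbit of edges whose stabilizer $H$ fixes both
flags contributes $\omega_e=\sum_k\psi_H(\ba_0'')^k=u_H$. If instead the
stabilizer $K$ exchanges two flags with stabilizer $H$, the chain consists of
pairs of vertices exchanged by $K$ and at most one central vertex, so the
contribution is $\omega_e=u_Hc_{K,H}$. Integrating also over the legs at the
vertices of $\Gamma$, we find that the integral over reduced graphs is
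\begin{equation}\label{core}
R_g^\pi=\int_\Gamma\ \prod_{v\in\VERT(\Gamma)/\pi}
\psi_{\pi_v}\bigl(\p_{F(v)}\ba_{g(v)}^{\pi_v}\bigr)
\prod_{e\in\operatorname{Edge}(\Gamma)/\pi}\omega_e .
\end{equation}

Now extend this integral to all disjoint unions of cores with an action of
$\pi$, including the empty one, and insert a factor $t^{2g(v)-2+|F(v)|}$ for
every vertex. A component of genus $g$ then carries $t^{2g-2}$. By the second
rule, applied to the $\pi$-set of components, and \eqref{Exp}, the extended
integral is $\Exp\bigl(\sum_{g\ge2}t^{2g-2}R_g\bigr)$.

We calculate it in another way. A disjoint union of cores is a $\pi$-set of
vertices, each with its genus and flags, together with an equivariant
involution without fixed points on the set $F$ of all flags. If we record $F$ by
the monomial $q_F$, the integral over the vertices is $\Exp(\vv)$. The
involution either pairs an orbit $\pi/H\subset F$ with another orbit of the same
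type, in one of $|W_H|$ ways, each of weight $u_H$, or it preserves the orbit.
In the second case it acts through a subgroup $K/H\le W_H$ of order $2$; this
action has no fixed points, and the weight is $u_Hc_{K,H}$. Now
$$
\exp\Bigl(\frac a2\frac{\p^2}{\p q^2}+b\frac{\p}{\p q}\Bigr)q^m\Big|_{q=0}
$$
is the sum, over the partitions of $m$ objects into pairs and singletons, of the
product of a factor $a$ for each pair and $b$ for each singleton. Hence the sum
over involutions is $\exp(\Delta)q_F|_{q=0}$, and
$$
\Exp\Bigl(\sum_{g\ge2}t^{2g-2}R_g\Bigr)=\exp(\Delta)\Exp(\vv)\big|_{q=0} .
$$
Applying $\Log$ gives $R_g=\rr_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a $\pi$-set $S$. By Proposition \ref{graphs}, the coefficient of
$p_S/|\Aut(S)|$ in $\zz_g^\pi$ is
\begin{equation}\label{coefficient}
\sum_{G\in\Gamma_{g,S}}\frac1{|\Aut(G)|}\sum_\alpha\cl{\alpha^*\V(G)},
\end{equation}
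where $\alpha$ runs over the actions of $\pi$ on $G$ which extend its action on
$S$, and $\alpha^*\V(G)$ is the resulting $\pi$-object.

For $G\in\Gamma_{g,S}$, let $E_G$ be the group of pairs $(x,\beta)$, where
$x\in\pi$ and $\beta$ is an automorphism of the underlying graph of $G$ which
acts on the legs as $x$ does. The projection $E_G\to\pi$ has kernel $\Aut(G)$,
and it is surjective precisely when $G$ is a fixed point of $\pi$ in
$\Gamma_{g,S}$. By \eqref{MM}, \eqref{fixed} and Lemma \ref{idem}(3),
$$
\cl{\MM\V\pp{g,S}}=\sum_{G\in\Gamma_{g,S}}\frac1{|\Aut(G)|}
\sum_K\delta_{K\to\pi}\cl{\Res^{E_G}_K\V(G)},
$$
where $K$ runs over the subgroups of $E_G$ which map onto $\pi$.

Each such $K$ is isomorphic over $\pi$ to exactly one of the surjections
$f:\rho\to\pi$ in (3), in $|\Aut(f)|$ ways. A homomorphism $\rho\to E_G$ over
$\pi$ is the same as an action $\alpha$ of $\rho$ on $G$ extending its action on
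$S$, and it is injective precisely when $\ker\alpha\cap\ker f=1$. Thus
$$
\cl{\MM\V\pp{g,S}}=\sum_f\frac1{|\Aut(f)|}\,\delta_f\biggl(
\sum_{G\in\Gamma_{g,S}}\frac1{|\Aut(G)|}
\sum_{\alpha:\ \ker\alpha\cap\ker f=1}\cl{\alpha^*\V(G)}\biggr) .
$$
The sum of $\nu(M)$ over the normal subgroups $M\le\ker\alpha\cap\ker f$ of
$\rho$ is $1$ if this intersection is trivial, and $0$ otherwise. By
\eqref{coefficient} for the groups $\rho/M$, the expression in parentheses is
therefore the coefficient of $p_S/|\Aut(S)|$ in
$\sum_M\nu(M)\Inf\zz_g^{\rho/M}$. This proves the formula in (3), and shows that
the term of $f$ vanishes unless $\rho$ embeds over $\pi$ in one of the groups
$E_G$.

We finish with Lemma \ref{aut}(1). If $g\ge2$, then $E_G$ embeds in
$\pi\times\Aut(\Gamma)$, where $\Gamma$ is the core. If $g=0$, only $\rho=\pi$
occurs, which gives (1). If $g=1$ and $\Aut(G)\cong\Z_2$, then $E_G$ maps to the
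automorphism group of the circuit, which is $\Z_2$ or $\Z_2^2$, and this map is
injective on $\Aut(G)$. Hence $E_G$ retracts onto $\Aut(G)$, and
$E_G\cong\pi\times\Z_2$ whenever $E_G\to\pi$ is surjective. Only $\pi$ and
$\pi\times\Z_2$ occur, and the latter has $|\Hom(\pi,\Z_2)|$ automorphisms over
$\pi$. This gives (2).
\end{proof}

\begin{example}
Let $\Cat$ be the category of finite sets, let $\V\pp{0,n}$ be a point for
$n\ge3$, and let $\V\pp{g,n}$ be empty for $g>0$. Then $\MM\V\pp{1,n}$ is the
$\SS_n$-set $\Gamma^0_{1,n}$ whose character is tabulated in \cite{semi}. The
theorem counts the graphs fixed by any subgroup of $\SS_n$.

Take $\pi=\Z_2^2$, acting freely on four legs, and let $C$ run over its
subgroups of order $2$. We need the coefficient of $p_{\{1\}}/4$, so we may
discard products of variables. With $\lambda_K=\sum_{H\le K}p_H/[K:H]$, we then
have $u_K=c_{K,H}=1+\lambda_K$, and
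$$
\rr_1^\pi=2\lambda_\pi+\sum_C\lambda_C+\tfrac34\lambda_{\{1\}} .
$$
The coefficients of $p_{\{1\}}$ in $\lambda_\pi\circ\yy$, $\lambda_C\circ\yy$
and $\lambda_{\{1\}}\circ\yy$ are $2$, $1$ and $1$. The coefficient sought is
thus $31$ for $\zz_1^\pi$, and in the same way it is $59$ for
$\zz_1^{\pi\times\Z_2}$. The map $\delta$ is multiplication by $2-4$, so the
number of fixed graphs is $31-\frac24(59-31)=17$. This agrees with the result of
listing the $111$ graphs, where $D_4$ is dihedral of order $8$:
$$
\Gamma^0_{1,4}\cong2\,[\SS_4/\SS_4]+4\,[\SS_4/\SS_3]+5\,[\SS_4/D_4]
+5\,[\SS_4/(\SS_2\times\SS_2)]+4\,[\SS_4/\SS_2] .
$$
\end{example}

\section{The Brauer character of $\MM\V$}

Let $k$ be an algebraically closed field of characteristic $p\ge0$, and suppose
that $\Cat$ and its tensor product are $k$-linear. If $p=0$, every positive
integer counts as prime to $p$. Choose an embedding $\zeta\mapsto\tilde\zeta$ of
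the group of roots of unity of $k$ in $\C^\times$. An automorphism $x$ of $X$ of
finite order prime to $p$ splits $X$ into eigenobjects $X_\zeta$, and we put
$$
\Tr_x(X)=\sum_\zeta\tilde\zeta\,[X_\zeta]\in K_0(\Cat)\otimes\C .
$$
For vector spaces, this is the Brauer character. Define
$\ch_n(X)=\frac1{n!}\sum_\sigma\Tr_\sigma(X)p_\sigma$, where $\sigma$ runs over
the permutations of order prime to $p$, and $p_\sigma$ is the product of the
power sums $p_d$ over the cycle lengths $d$ of $\sigma$. In this section, $\ba_g$
and $\bb_g$ without superscript denote the symmetric functions
$\sum_n\ch_n\V\pp{g,n}$ and $\sum_n\ch_n\MM\V\pp{g,n}$.

Let $\pi=\Z_m$, with $m$ prime to $p$ and generator $x$. The trace $\Tr_x$ is
multiplicative, and it vanishes on objects induced from a subgroup $H$ of index
$d>1$, because the $d$th roots of a complex number sum to zero. It is therefore
a ring homomorphism on $\Phi(\pi)$. We have
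$$
\Tr_x(\Nm_H^\pi X)=\psi_d\Tr_{x^d}(X),
$$
where the Adams operation $\psi_d$ is the $\C$-linear map sending $[Y]$ to the
trace of a $d$-cycle on $Y^{\otimes d}$. Indeed, by additivity we may assume
that $x^d$ acts on $X$ by a scalar $\zeta$, and then $x$ acts on $X^{\otimes d}$
as $\zeta$ times a $d$-cycle.

Index the subgroups of $\Z_m$ by their index $d$, and let $m$ grow through the
integers prime to $p$, ordered by divisibility. The traces of $\ba_g^\pi$,
$\bb_g^\pi$ and $\rr_g^\pi$ stabilize in each degree, to $\ba_g$, $\bb_g$ and a
symmetric function $\rr_g$. The latter is given by \eqref{r1} and \eqref{rg},
with $[\pi:H]=|W_H|=d$, $\mu(H,\pi)=\mu(d)$, and
$$
u_d=\frac1{1-\psi_d(\ba_0'')},\qquad c_{d,2d}=1+2\psi_d(\dot\ba_0),
$$
all indices being prime to $p$.

\begin{theorem}\label{threshold}
Let $g\ge1$.
\begin{enumerate}
\item If $p=0$ or $p>g+1$, then $\bb_g=\rr_g\circ(h_1+\bb_0')$.
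\item If $0<p\le g+1$, there are stable $\SS$-modules $\V$ and $\V'$ of
$k$-vector spaces with the same Brauer characters, such that
$\dim\MM\V\pp{g,1}<\dim\MM\V'\pp{g,1}$.
\end{enumerate}
\end{theorem}

For $p=0$, part (1) is \eqref{getzler} if $g=1$. If $g\ge2$, it is a form of
Diaconu's expansion, and \eqref{core} becomes Theorem A of \cite{KS}.

\begin{proof}
Let $\sigma\in\SS_n$ have order prime to $p$, and let $G\in\Gamma_{g,n}$ be fixed
by $\sigma$. By Lemma \ref{aut}(2), the group $E$ of automorphisms of the
underlying graph which act on the legs by a power of $\sigma$ has order prime to
$p$. Decomposing $\V(G)$ into isotypic components, we see that
$$
\Tr_\sigma\bigl(\V(G)_{\Aut(G)}\bigr)=\frac1{|\Aut(G)|}\sum_\alpha
\Tr_\alpha\V(G),
$$
where $\alpha$ runs over the lifts of $\sigma$ to $E$. If $|E|$ divides $m$,
these lifts are the actions of $\Z_m$ appearing in \eqref{coefficient}. This
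proves (1).

If $(g,p)=(1,2)$, take $\V\pp{0,3}=k[\SS_3/A_3]$ and $\V'\pp{0,3}=k^2$, with all
other components zero. The two dimensions in (2) are $1$ and $2$.

Otherwise, the pair $(g-p+1,p)$ is stable. Let $\V\pp{g-p+1,p}$ be the
permutation module $k^p$, and let all other stable components be the trivial
module $k$. Filter $k^p$ by the constant vectors and the vectors with sum zero,
and let $\V'$ be the associated graded of $\V$. For every graph $G$, the module
$\V'(G)$ is the associated graded of an invariant filtration of $\V(G)$. By right
exactness,
$$
\dim\V(G)_{\Aut(G)}\le\dim\V'(G)_{\Aut(G)} .
$$
Let $G$ consist of a vertex of genus $0$, carrying the leg, joined by $p$ edges
to a vertex of genus $g-p+1$. Then $\Aut(G)=\SS_p$, the left-hand side is $1$,
and the right-hand side is at least $2$.
\end{proof}

In genus $1$, this leaves the case $p=2$. For a vector space $X$ with an
involution $s$, let $\hat H(X)=\ker(1+s)/\im(1+s)$ be its Tate cohomology. Put
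$$
\tau=\sum_{n\ge1}\ch_n\hat H\bigl(\V\pp{0,n+2}\bigr),
$$
where $s$ exchanges the last two legs.

\begin{theorem}
For vector spaces in characteristic $2$,
$$
\bb_1=\biggl(\ba_1-\frac12\sum_{n\text{ odd}}\frac{\phi(n)}n
\log\bigl(1-\psi_n(\ba_0'')\bigr)+\frac\tau2+\frac{\tau^2}4\biggr)
\circ(h_1+\bb_0') .
$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{main}(2) with $\pi$ cyclic of odd order, and put
$\rho=\pi\times\Z_2$. Since $k\pi$ is semisimple,
$\delta\cl X=2\cl{X_{\Z_2}}-\cl X=\cl{\hat H(X)}$. Thus $\delta\Inf$ is the
identity, and $\bb_1^\pi=\delta\zz_1^\rho$.

The functor $\hat H$ is symmetric monoidal, because every $k\Z_2$-module is the
sum of a trivial and a free module. Hence $\delta$ is a ring homomorphism, and it
carries $\psi_{H\times\Z_2}$ to $\psi_H$ for $H\le\pi$. It sends $\ba_g^\rho$ to
$\ba_g^\pi$ and $\yy^\rho$ to $\yy^\pi$. The remaining subgroups of $\rho$ are the
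subgroups $H\le\pi$, and for these $\delta\psi_H(\ff)=0$ whenever $\ff$ has no
constant term. It follows that $\delta\zz_1^\rho=(\delta\rr_1^\rho)\circ\yy$, and
that the first sum in \eqref{r1} gives the stated logarithms. Since $\rho$ is
cyclic, the second sum has the single term $(\pi,\rho,\rho)$, whose image has
trace $\frac14\bigl((1+\tau)^2-1\bigr)$ in the limit.
\end{proof}

One might hope that a few invariants like $\tau$ would suffice in all genera.
The next theorem shows that a formula for $\MM\V$, or even for its dimensions,
must use a complete invariant of $\V$. Here $k$ may be any field, and all modules
are finite-dimensional.

\begin{theorem}
Let $2h-2+m>0$, and let $M$ and $M'$ be non-isomorphic $k\SS_m$-modules. There
are stable $\SS$-modules $\V$ and $\V'$, with $\V\pp{h,m}=M$ and
$\V'\pp{h,m}=M'$ and equal in all other components, such that
$\dim\MM\V\pp{g,0}\ne\dim\MM\V'\pp{g,0}$ for some $g$.
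\end{theorem}

\begin{proof}
If $m=0$, take $g=h$ and all other components zero. Let $m>0$, and suppose that
the dimensions always agree. If $X$ is an $\SS_r$-module and $r-s=2j\ge0$, let
$X_s$ be the $\SS_s$-module of coinvariants of $X$ under $\SS_2\wr\SS_j$. We
show by induction on $r$ that $M_r\cong M'_r$, for $1\le r\le m$ with
$r\equiv m\pmod2$. The case $r=m$ is a contradiction.

Choose $h'>h+m$, and define $g$ by $2g-2=(2h-2+m)+(2h'-2+r)$. Let $\V$ have the
components $M$ in type $(h,m)$ and $X$ in type $(h',r)$, and no others. For a
graph without legs, $2g-2=\sum_v(2g(v)-2+|F(v)|)$. So if a graph contributing to
$\MM\V\pp{g,0}$ has a vertex of type $(h',r)$, it has exactly one other vertex,
of type $(h,m)$. These two are joined by $s\ge1$ edges, and the other edges are
loops. Subtracting the dimension for $X=0$, we obtain
$$
\sum_{1\le s\le r,\ s\equiv m\ (2)}\dim\,(M_s\otimes X_s)_{\SS_s} ,
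$$
and this number is unchanged if $M$ is replaced by $M'$. By induction, so is the
term $s=r$, which equals $\dim\Hom_{\SS_r}(M_r,X^*)$. A theorem of Auslander
\cite{Auslander,Bongartz} states that a module $P$ over a finite-dimensional
algebra is determined up to isomorphism by the numbers $\dim\Hom(P,Y)$, as $Y$
runs over all modules. Hence $M_r\cong M'_r$.
\end{proof}

\section{The Euler characteristics of $\Mbar_{g,n}$}

For a finite $\pi$-set $S$, let $\Mbar_{g,S}^\pi$ be the Deligne--Mumford stack of
complex $S$-pointed stable curves of genus $g$ with an action of $\pi$, not
necessarily faithful, for which the marking is equivariant. Let $\CM_{g,S}^\pi$
be the substack of smooth curves. The virtual (orbifold) Euler characteristic
$\chi_v$ is additive and multiplicative, and Harer and Zagier \cite{HZ} proved
that for $2h-2+n>0$,
$$
\chi_v(\CM_{h,n})=(-1)^n\frac{(2h-1)B_{2h}}{(2h)!}\,(2h+n-3)! ,
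$$
where $B_{2h}$ is the Bernoulli number.

In this section, we replace all of the rings $\Phi(\pi)$ by $\Q$, and all norms by
the identity. We put $\ba_g^\pi=\int_S\chi_v(\CM_{g,S}^\pi)\,p_S$, and form $\zz_g$
as in Section 3. Let $\Pi_{h,n}$ be the (infinite) fundamental group of a surface
of genus $h$ with $n$ punctures, and let $\gamma_1,\dots,\gamma_n$ be loops around
the punctures.

\begin{theorem}\label{euler}
For every $g$ and $\pi$, we have $\int_S\chi_v(\Mbar_{g,S}^\pi)\,p_S=\zz_g^\pi$,
and
$$
\ba_g^\pi=\sum_{N\trianglelefteq\pi}\frac1{[\pi:N]}\sum_{h,m,r\ge0}
\frac{\chi_v(\CM_{h,m+r})}{m!\,r!}\sum_\theta p_{H_1}\cdots p_{H_m} .
$$
Here $\theta$ is a surjection $\Pi_{h,m+r}\to\pi/N$, the subgroup $H_i/N$ is
generated by $\theta(\gamma_i)$, and the orders $d_i=|H_i/N|$ are required to
satisfy $d_i>1$ for $i>m$, and
$$
2h-2+\sum_{i=1}^{m+r}\Bigl(1-\frac1{d_i}\Bigr)=\frac{2g-2}{[\pi:N]},\qquad
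2h-2+m+\sum_{i>m}\Bigl(1-\frac1{d_i}\Bigr)>0 .
$$
\end{theorem}

\begin{proof}
Stratify $\coprod_S[\Mbar_{g,S}^\pi/\Aut(S)]$ by the dual $\pi$-graph $G$.
Normalizing the curve identifies the stratum of $G$, up to nilpotents, with the
quotient of $\prod_{v\in\VERT(G)/\pi}\CM^{\pi_v}_{g(v),F(v)}$ by the
automorphism group of the $\pi$-graph $G$. The first integral is therefore
$\int_Gw(G)$, where $w$ is the product in \eqref{weight} with
$\cl{\V\pp{g(v),F(v)}}$ replaced by $\chi_v(\CM^{\pi_v}_{g(v),F(v)})$. The proof
of Proposition \ref{graphs} uses only this product form of the weight, and so
the integral equals $\zz_g^\pi$.

The stack $\coprod_S[\CM_{g,S}^\pi/\Aut(S)]$ parametrizes smooth curves $C$ with
an action of $\pi$ and an invariant finite subset $S$. Let $N$ be the kernel of
the action, and let $h$ be the genus of $C/\pi$. Mark on $C/\pi$ the $m$ points of
the image of $S$ and the $r$ remaining branch points; these can be ordered in
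$m!\,r!$ ways. The two displayed conditions are the Riemann--Hurwitz formula and
the inequality $2g-2+|S|>0$. By the Riemann existence theorem, the resulting
stack is a covering of $\CM_{h,m+r}$, whose fibre is the groupoid of surjections
$\theta$ modulo conjugation by $\pi/N$. The orbit above the $i$th point is
$\pi/H_i$, and the formula follows.
\end{proof}

For cyclic $\pi$, this calculation of $\ba_g^\pi$ is that of Harer--Zagier
\cite{HZ} and Gorsky \cite{Gorsky}.

Suppose that $\pi$ acts trivially on the $n$ markings. If $\chi_A$ is the Euler
characteristic of the locus of curves with automorphism group isomorphic to $A$
in the coarse space of $\Mbar_{g,n}$, then
$$
\chi_v(\Mbar_{g,n}^\pi)=\sum_A\frac{|\Hom(\pi,A)|}{|A|}\,\chi_A .
$$
M\"obius inversion over the normal subgroups of $\pi$ replaces homomorphisms by
injections, and makes this linear system triangular. Theorem \ref{euler} thus
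determines all of the numbers $\chi_A$, that is, the universal Euler
characteristic \cite{GLM} of $\Mbar_{g,n}$. With $m$ sufficiently divisible, the
groups $\pi=1$ and $\pi=\Z_m$ give the virtual and ordinary Euler
characteristics, calculated by Bini and Harer \cite{BH}. The group $\pi=\Z_m^2$
gives, in every genus, the Euler characteristic of the inertia stack, whose
cohomology was studied by Pagani \cite{Pagani1,Pagani2} in genus $1$ and $2$.

\begin{example}
In genus $1$, set $p_\pi=x$ and $p_H=0$ for $H\ne\pi$. Then $\ba_0''=\log(1+x)$,
and $c_{\pi,H}=1+x+x^2/2$ for each subgroup $H$ of index $2$. The non-trivial
quotients contributing to $\ba_1$ are cyclic, with branching orders $(2,2,2,2)$,
$(3,3,3)$, $(4,4,2)$ and $(6,3,2)$. Let $s_d$ be the number of surjections
$\pi\to\Z_d$, and let $y=x+\cdots$ solve $2y-(1+y)\log(1+y)=x$. We find that
\begin{multline*}
\sum_{n\ge1}\chi_v(\Mbar_{1,n}^\pi)\frac{x^n}{n!}
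=-\frac1{12}\log(1+y)-\frac12\log\bigl(1-\log(1+y)\bigr)\\
+\frac{s_2}{24}(10y+9y^2+4y^3+y^4)+\frac{s_3}{18}(3y+3y^2+y^3)
+\frac{s_4}8(2y+y^2)+\frac{s_6}6\,y .
\end{multline*}
For $\pi=\Z_{12}$, the polynomial on the second line is
$\frac{19}{12}y+\frac{23}{24}y^2+\frac5{18}y^3+\frac1{24}y^4$, and we recover the
generating function for $\chi(\Mbar_{1,n})$ of \cite{semi}.
\end{example}

\end{document}
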